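\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ima}{Im}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\Adj{\mathsf A}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\e{\mathrm e}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Ballistic propagation in the XXZ model]{Ballistic propagation through frozen droplets\\ in the Ising limit of the random XXZ model}
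\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the XXZ model on $\Z^d$ in an independent, identically distributed longitudinal field. In the limit of infinite anisotropy its Hamiltonian becomes a translation invariant interaction of finite range plus the field. We prove that this Hamiltonian almost surely has a strictly positive Lieb--Robinson velocity, at every disorder strength if $d\ge2$, and at weak disorder if $d=1$. It is therefore not many-body localized at all energies. The signal is a flipped spin traveling through frozen droplets, whose shape is chosen to cancel the backscattering caused by the field. In the chain at strong disorder the same states obey a logarithmic light cone, so they undergo a transition. At finite anisotropy $\Delta$ we obtain ballistic propagation up to time $\Delta^{1/4}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
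\tableofcontents

\section{Introduction}

\subsection{Many-Body Localization and Its Limits}

A single quantum particle in a strong random potential stays close to its starting point for all times \cite{And,AM}. Many-body localization (MBL) is the proposal that interacting systems with many particles inherit this behavior \cite{BAA}. The picture developed in physics, reviewed for mathematicians in \cite{Huv}, has a positive and a negative half. In one dimension and at strong disorder the Hamiltonian should be diagonalized by a quasi-local unitary, and a signal should cover only a distance of order $\log t$ in time $t$. At weak disorder, and in dimension $d\ge2$ at any disorder, interactions should destroy this structure \cite{DRH,CPLS}.

Rigorous work has dealt almost entirely with the positive half. The random XY chain obeys a Lieb--Robinson bound with zero velocity \cite{HSS}. For the XXZ chain in its Ising phase, Elgart, Klein and Stolz proved exponential clustering and a zero-velocity bound in the droplet spectrum \cite{EKS1,EKS2}; see also \cite{BW}. Elgart and Klein extended localization to any fixed energy interval, in a parameter region depending on the interval, and obtained a logarithmic light cone there \cite{EK1,EK2}. Without an energy cutoff, Imbrie derived MBL for a strongly disordered chain from an assumption on level statistics \cite{Imb}, and De Roeck, Giacomin, Huveneers and Pro\'sniak excluded normal heat conduction at strong disorder \cite{DGHP}.

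The negative half rests on heuristic arguments and on numerics. The examples of fast transport in a disordered chain that are known to us require the disorder to have a special structure, such as the pairing in the random dimer model \cite{DWP,JSS} or a mirror symmetry between the legs of a ladder \cite{IZ}. We know of no proof that a finite range interaction can restore a linear light cone in the presence of an arbitrarily strong i.i.d.\ field.

In this paper we give such a proof for the XXZ model in the limit of infinite anisotropy, and we find delocalization in both regimes where it is predicted: for $d\ge2$ at every disorder strength, and for $d=1$ at weak disorder. The mechanism is not the thermal avalanche of \cite{DRH}. In the Ising limit many droplets of down spins cannot move at all, and a single flipped spin sees them as a static medium. This medium is part of the state, so it may be chosen after the field has been drawn. We show that it can be chosen to be transparent.

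Several ingredients have a history. The limiting chain is known as the folded XXZ model \cite{ZF}, and it was studied numerically with disorder in \cite{DHSP}. The passage of a flipped spin through a domain wall is described in \cite{GHE}, and motion inside frozen cages in two dimensions, for a related model, in \cite{CMSS}. That the state of surrounding spins can shift a level into resonance is the idea behind spectral diffusion \cite{GMPB}. Our tuning argument is a nonlinear version of the fact that a sum of sufficiently many Cantor sets contains an interval \cite{Ast}. Transport carried by a single exceptional energy is familiar from \cite{JSS}.

\subsection{The Main Result}

The XXZ model on $\Z^d$ in a random field has the formal Hamiltonian
\begin{equation}\label{H}
H_\Delta=\sum_{\{x,y\}}\Big(\tfrac\Delta2\big(1-\sigma^3_x\sigma^3_y\big)-\tfrac12\big(\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y\big)\Big)+\lambda\sum_x\omega_x\cN_x ,
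\end{equation}
where the first sum runs over nearest neighbor pairs, $\sigma^{1,2,3}$ are the Pauli matrices, $\cN_x=\frac12(1-\sigma^3_x)$, $\Delta\ge1$ and $\lambda>0$. The $\omega_x$ are independent with a common distribution $\mu$ on $[0,1]$. We assume only that $\mu$ is not a point mass. Energy is measured in units of the hopping; dividing \eqref{H} by $2\Delta$ gives the normalization of \cite{EKS1}, with disorder parameter $\lambda/2\Delta$.

We regard down spins as particles and work in the Hilbert space with orthonormal basis $\phi_A$, where $A$ runs over the finite subsets of $\Z^d$. Then
\begin{equation}
H_\Delta=\Delta\cW-K+V .
\end{equation}
Here $\cW\phi_A$ is $\phi_A$ times the number of edges with exactly one endpoint in $A$, the operator $K$ moves one particle to an empty neighboring site in all possible ways, and $V\phi_A=\lambda\sum_{x\in A}\omega_x\phi_A$. These operators preserve the particle number $\abs A$ and are bounded when it is fixed.

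Let $K_0$ be the part of $K$ made of the moves that do not change $\cW$. The \emph{Ising limit} of the model is
\begin{equation}
H_\infty=-K_0+V .
\end{equation}
It generates the dynamics that remains as $\Delta\to\infty$, once the fast rotation due to $\Delta\cW$ is removed (Lemma~\ref{lem:avg}). Whether a move is allowed depends only on the neighbors of the two sites involved, so $K_0$ is a translation invariant interaction of finite range. On the one-particle space $H_\infty$ is the Anderson model.

A local observable $X$ is an operator acting on the spins in a finite set $\supp X$. For $\Delta\in[1,\infty]$ we write $\tau^\Delta_t(X)=\e^{itH_\Delta}X\e^{-itH_\Delta}$.

\begin{theorem}[Ballistic propagation]\label{thm:main}
There is $\lambda_0=\lambda_0(\mu)>0$ with the following property. Suppose that
\begin{equation}\label{regime}
d\ge2\ \text{ and }\ \lambda>0,\qquad\text{or}\qquad d=1\ \text{ and }\ 0<\lambda\le\lambda_0 .
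\end{equation}
Then there are nonrandom constants $v,c,C>0$ and an almost surely finite $t_0(\omega)$ such that, for every $\Delta\in[1,\infty]$ and every finite $t$ with $t_0(\omega)\le t\le\Delta^{1/4}$, there exist local observables $X$ and $Y$ of norm one with
\begin{equation}
\supp X\subset[-Ct,Ct]^d,\qquad \dist(\supp X,\supp Y)\ge vt,\qquad \norm{[\tau^\Delta_t(Y),X]}\ge c .
\end{equation}
More precisely, $\norm{[\tau^\Delta_t(Y),X]\phi_A}\ge c$ for a configuration $A$ with at most $Ct\log^2t$ particles.
\end{theorem}

For $\Delta=\infty$ the theorem holds at all large times. Thus $H_\infty$ satisfies no Lieb--Robinson bound with velocity below $v$, even if the prefactor is random and grows polynomially with the time and with the size and position of $\supp X$. Every form of MBL that implies a sub-ballistic bound fails for it. This includes the logarithmic light cone, and with it the usual description by exponentially localized integrals of motion. For $d\ge2$ the states responsible have vanishing particle and energy density. For finite $\Delta$ the theorem shows that, in the regime \eqref{regime}, no sub-ballistic bound for the XXZ model can hold at all energies uniformly in the anisotropy.

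The restriction on $\lambda$ for $d=1$ reflects a real transition. Theorem~\ref{thm:strong} below shows that at strong disorder the same family of states obeys a logarithmic light cone, uniformly over the frozen medium.

We state plainly what is not proved. At fixed finite $\Delta$ our result stops at time $\Delta^{1/4}$, so it does not decide whether \eqref{H} itself is localized at infinite time. The states we use depend on $\omega$ and are not typical for a Gibbs state, so the theorem says nothing about thermalization. The regime of fixed $\lambda$ and large $\Delta$ lies outside the regions treated in \cite{EKS1,EK2}.

\section{Strategy}

We do not analyze $H_\infty$ on the whole Hilbert space. We find a large family of invariant subspaces on which it is a one-particle Schr\"odinger operator. For each realization of the field we then select a member of the family that has a current-carrying solution at one energy.

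Throughout, $C$ and $c$ denote positive nonrandom constants, which may depend on $d$, $\lambda$ and $\mu$ unless we say otherwise. The adjacency operator of a graph $F$ is $\Adj_F$.

\subsection{Results for a Single Defect}

Call a configuration $A$ \emph{frozen} if $K_0\phi_A=0$. A \emph{track} for $A$ is a graph $F$, whose vertices are lattice sites, together with distinct configurations $A^x$, $x\in F$, such that
\begin{equation}
x\in A\triangle A^x\qquad\text{and}\qquad K_0\phi_{A^x}=\sum_{y\in F:\ y\sim x}\phi_{A^y}.
\end{equation}
The span of the $\phi_{A^x}$ is invariant under $H_\infty$, and we identify it with $\ell^2(F)$.

Let first $d\ge2$, and identify $\Z^2$ with $\Z^2\times\{0\}\subset\Z^d$. For $z\in\Z^2$ the \emph{cell} $z$ is the cube $3z+\{-1,0,1\}^d$. Given a set $\Gamma\subset\Z^2$ of cells, let $D(\Gamma)$ be their union, and let $F(\Gamma)$ be the set of sites of $D(\Gamma)$ all of whose neighbors lie in $D(\Gamma)$. This set is planar:
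\begin{equation}\label{FGamma}
F(\Gamma)=\big\{3z+u:\ u\in\{-1,0,1\}^2,\ \ z,\ z+u_1e_1,\ z+u_2e_2\in\Gamma\big\}.
\end{equation}
In particular, a straight row of cells produces a single line of sites. For $F\subset\Z^2$, viewed as an induced subgraph, put
\begin{equation}
h_F=4-\Adj_F+U,\qquad U_x=\lambda(\max\supp\mu-\omega_x)\in[0,\lambda].
\end{equation}

\begin{lemma}\label{lem:track2}
Let $d\ge2$ and let $\Gamma$ be finite. Then $A=D(\Gamma)$ is frozen, and $A^x=A\setminus\{x\}$, $x\in F(\Gamma)$, is a track. On it $H_\infty$ acts as $h_{F(\Gamma)}$ plus a constant.
\end{lemma}

Now let $d=1$. A \emph{wall sequence} is a finite or infinite sequence $w=(w_1,w_2,\dots)$ of integers with $w_{k+1}-w_k\ge2$. Let $F_w=\Z\setminus\{w_k-1:k\ge1\}$, with consecutive elements joined by an edge, and let $k(x)=\#\{i:w_i\le x\}$. Put $h_w=-\Adj_{F_w}+v_w$, where
\begin{equation}\label{vw}
v_w(x)=c_{k(x)}+(-1)^{k(x)}\lambda\omega_x,\qquad c_k=\lambda\sum_{i\le k}(-1)^{i-1}(\omega_{w_i-2}+\omega_{w_i-1}).
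\end{equation}

\begin{lemma}\label{lem:track1}
Let $d=1$ and let $w$ have finite even length. Then $A=[w_1,w_2)\cup[w_3,w_4)\cup\cdots$ is frozen and has a track with graph $F_w$, on which $H_\infty$ acts as $h_w$ plus a constant. Moreover $A\triangle A^x\subset[\min(x,w_1-2),x]$.
\end{lemma}

A \emph{coordinate} on a graph $F$ is a function $Z:F\to\Z$ that changes by at most $2$ along any edge, and such that for each $n\in\Z$ exactly one edge joins $\{Z\le n\}$ to $\{Z>n\}$. A function $\psi$ \emph{carries the current $J$} if $\Ima\big(\overline{\psi(x)}\psi(y)\big)=J$ on every edge with $Z(x)<Z(y)$. On $F_w$ we use the coordinate $Z(x)=x$.

The next theorem is the main technical result. It says that every planar Anderson model, however strong its disorder, has a conducting subgraph.

\begin{theorem}[A conducting droplet]\label{thm:droplet}
Let $\lambda>0$. There are nonrandom $E\in\R$ and $J,C>0$ such that almost surely there exist a set $\Gamma\subset\Z\times\Z_{\ge0}$, a coordinate $Z$ on $F(\Gamma)$, and a solution of $h_{F(\Gamma)}\psi=E\psi$ carrying the current $J$, with the following properties. We have $\abs{Z(x)-x_1}\le C$, the function $Z$ changes only along edges on the axis $x_2=0$, and for all large $R$
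\begin{equation}\label{mass}
\sum_{0\le Z(x)\le R}\abs{\psi(x)}^2\le CR,\qquad\sum_{0\le Z(x)\le R,\ x_2\ge\log^2R}\abs{\psi(x)}^2\le R^{-2}.
\end{equation}
\end{theorem}

\begin{theorem}[The chain at weak disorder]\label{thm:weak}
There is $\lambda_0(\mu)>0$ such that for $0<\lambda\le\lambda_0$ the following holds, with nonrandom $E$ and $C$. Almost surely there exist a wall sequence $w$ with $w_1\ge2$ and a solution of $h_w\psi=E\psi$ that carries the current $1/2$ and satisfies $\sum_{0\le x\le R}\abs{\psi(x)}^2\le CR$ for all large $R$.
\end{theorem}

\begin{theorem}[The chain at strong disorder]\label{thm:strong}
Suppose that $\mu$ has a bounded density. There is $\lambda_1(\mu)<\infty$ such that for $\lambda\ge\lambda_1$, $x,y\in\Z$ and $t\in\R$,
\begin{equation}
\E\Big(\sup_w\abs{\scal{\delta_y,\e^{-ith_w}\delta_x}}\Big)\le C(1+\abs t)^3\e^{-\abs{x-y}},
\end{equation}
where the supremum is over all finite wall sequences with $x,y\in F_w$.
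\end{theorem}

\subsection{Outline of Contents}

In Section~\ref{sec:ballistic} we prove the two lemmas and derive Theorem~\ref{thm:main} from Theorems~\ref{thm:droplet} and~\ref{thm:weak}. A solution that carries a current, cut off at scale $R$, is an approximate eigenfunction with nonzero mean velocity, and it keeps this velocity for a time proportional to $R$.

Sections~\ref{sec:green}--\ref{sec:droplet} prove Theorem~\ref{thm:droplet}. The difficulty is that the shape of a droplet is a discrete variable, while the field must be compensated exactly. We work at an energy below the spectrum of every thin droplet, where Green's functions are positive and decay exponentially for all values of the field (Section~\ref{sec:green}). A half-line with optional teeth then has a self-energy that ranges over a Cantor set of bounded geometry. In Section~\ref{sec:tuning} we attach many such combs to a large square and show that the lowest level of the square can be tuned continuously. The combs occupy a strip whose width grows with $\lambda$, which is why a second dimension is needed. In Section~\ref{sec:droplet} we couple a sequence of these resonators to a line and write down the solution explicitly.

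Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak} by a feedback argument. A wall rotates the backscattering amplitude of everything to its right. This gives a control of order $\lambda$, which beats the growth of order $\lambda^2$ that causes localization. Section~\ref{sec:strong} contains the proof of Theorem~\ref{thm:strong}.

\section{Ballistic propagation}\label{sec:ballistic}

\begin{proof}[Proof of Lemma~\ref{lem:track2}]
Let $n_B(x)$ be the number of neighbors of $x$ in a configuration $B$. Moving a particle of $B$ from $x$ to an empty neighbor $y$ changes $\cW$ by $2(n_B(x)-n_B(y)+1)$. The move is therefore allowed exactly when $n_B(x)=n_B(y)-1$.

The cubes $3z+\{-1,0,1\}^d$, $z\in\Z^d$, tile $\Z^d$, and each site has at least $d$ neighbors in its own cube. Hence $n_A(x)\ge d$ for $x\in A$ and $n_A(y)\le d$ for $y\notin A$. So $A$ is frozen.

Let $B=A\setminus\{p\}$ with $p\in F(\Gamma)$. We claim that still $n_B(x)\ge d$ for all $x\in B$. Otherwise $x$ is a neighbor of $p$ with $n_A(x)=d$. Then $x$ is a corner of its cube, the $d$ cubes that share a face with it at this corner are empty, and $p$ lies in the same cube as $x$. Since $d\ge2$, the site $p$ has a neighbor in one of these empty cubes, contrary to $p\in F(\Gamma)$.

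Thus no particle of $B$ can move to a site outside $A$. For a move from $x$ to $p$ we have $n_B(p)=2d$ and $n_B(x)=n_A(x)-1$, so it is allowed exactly when $x\in F(\Gamma)$. It produces $A^x$. Finally, the value of $V$ on $A^x$ is a constant minus $\lambda\omega_x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track1}]
A move across $\{x,x+1\}$ is allowed exactly when $x-1$ and $x+2$ are both occupied or both empty. Call a maximal run of occupied sites, or of empty sites, a domain. An allowed move then shifts a domain of length one by one step into an adjacent domain of length at least two. Since $A$ has no domain of length one, it is frozen.

Put $A_0=A$, $A_k=A_{k-1}\triangle\{w_k-2,w_k-1\}$, and $A^x=A_{k(x)}\triangle\{x\}$ for $x\in F_w$. Thus $A_k$ arises from $A$ by shifting the first $k$ walls two steps to the left, and
\begin{equation}\label{pass}
A^{w_k-2}=A_k\triangle\{w_k-1\}.
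\end{equation}
In $A^x$ the site $x$ is a domain of length one, and the domain to its left has length at least two. Shifting $x$ to the left gives $A^{x-1}$, unless $x=w_k$ for some $k$, in which case it gives $A^{w_k-2}$ by \eqref{pass}.

If $x$ is not of the form $w_k-2$, there is no other domain of length one, and shifting $x$ to the right gives $A^{x+1}$. If $x=w_k-2$, then $x+1$ is a second domain of length one. Now $x$ cannot move to the right and $x+1$ cannot move to the left, while shifting $x+1$ to the right gives $A^{w_k}$ by \eqref{pass}. So the $A^x$ form a track with graph $F_w$. The value of $V$ on $A^x$ exceeds its value on $A$ by $v_w(x)$, and the last assertion is clear from the definition of $A^x$.
\end{proof}

Let $h$ be $-\Adj_F$ plus a bounded real potential, where $F$ is a subgraph of a graph with a coordinate $Z$. Each vertex meets at most two edges along which $Z$ changes. So for every real $g$ with Lipschitz constant at most one,
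\begin{equation}\label{vel}
\norm{[h,g(Z)]}\le4,\qquad\scal{\Psi,i[h,g(Z)]\Psi}=2\sum\big(g(Z(y))-g(Z(x))\big)\Ima\big(\overline{\Psi(x)}\Psi(y)\big),
\end{equation}
where the sum is over the edges with $Z(x)<Z(y)$.

\begin{lemma}\label{lem:packet}
Let $R\in\N$ and let $\Psi$ be a unit vector supported in $\{0\le Z\le R\}$, with
\begin{equation}\label{quasi}
\norm{(h-E)\Psi}\le C_1/R\qquad\text{and}\qquad\scal{\Psi,i[h,Z]\Psi}\ge v_0>0 .
\end{equation}
Put $\eps=v_0/16C_1$. If $\eps R/2\le t\le\eps R$ and $t\ge8/v_0$, there is an integer $a\in[0,R)$ with
\begin{equation}\label{cross}
\norm{\one_{Z>a+v_0t/8}\,\e^{-ith}\,\one_{Z\le a}\Psi}\ge v_0\eps/24 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g(Z)=\sum_{a=0}^{R-1}\one_{Z>a}$, which equals $Z$ on $\{0\le Z\le R\}$, and let $\Psi_s=\e^{-ish}\Psi$. For $0\le s\le t$ we have $\norm{\Psi_s-\e^{-isE}\Psi}\le C_1\eps$. By \eqref{vel} and \eqref{quasi} the derivative of $\scal{\Psi_s,g(Z)\Psi_s}$ is at least $v_0-8C_1\eps=v_0/2$. Hence
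\[
\scal{\Psi_t,g(Z)\Psi_t}\ge\scal{\Psi,g(Z)\Psi}+v_0t/2 .
\]
Let $u=\lceil v_0t/8\rceil\le v_0t/4$ and $\eta=\max_{0\le a<R}\norm{\one_{Z>a+u}\e^{-ith}\one_{Z\le a}\Psi}\le1$. We have $g(Z)\le u+\sum_{a=0}^{R-1}\one_{Z>a+u}$ and $\norm{\one_{Z>a+u}\Psi_t}\le\norm{\one_{Z>a}\Psi}+\eta$. Therefore
\[
\scal{\Psi_t,g(Z)\Psi_t}\le u+\scal{\Psi,g(Z)\Psi}+3R\eta .
\]
Comparing the two bounds gives $\eta\ge v_0t/12R\ge v_0\eps/24$.
\end{proof}

\begin{lemma}\label{lem:avg}
On the space of configurations with at most $N$ particles, and for $\Delta<\infty$,
\begin{equation}
\norm{\e^{-itH_\Delta}-\e^{-it(\Delta\cW+H_\infty)}}\le C\,\frac{N+N^2\abs t}{\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\sum_{\abs j\le4d}K_j$, where $K_j$ consists of the moves that change $\cW$ by $j$. On the space in question $\norm{K_j}\le\norm K\le2dN$ and $\norm V\le\lambda N$. The operator $S=\sum_{j\ne0}K_j/j$ satisfies $[\cW,S]=K-K_0$. With $H'=\Delta\cW+H_\infty$ we get
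\[
H_\Delta(1+S/\Delta)-(1+S/\Delta)H'=\Delta^{-1}\big((V-K)S-SH_\infty\big),
\]
whose norm is at most $CN^2/\Delta$. Differentiate $\e^{itH_\Delta}(1+S/\Delta)\e^{-itH'}$ in $t$ and use $\norm S\le CN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be the solution given by Theorem~\ref{thm:droplet} or Theorem~\ref{thm:weak}, with current $J$, and let $R$ be a large integer. Fix a smooth $\chi:\R\to[0,1]$ that is supported in $[\frac14,\frac34]$ and equals $1$ on $[\frac13,\frac23]$.

We first make the configuration finite. If $d\ge2$, replace $\Gamma$ by its intersection with $[-R,R]\times[0,\log^2R]$, and put $\tilde\Psi=\chi(Z/R)\one_{x_2\le2\log^2R}\,\psi$. If $d=1$, keep only the walls $w_k\le R$, add a wall at $2R$ if their number is odd, and put $\tilde\Psi=\chi(Z/R)\psi$. In both cases Lemmas~\ref{lem:track2} and~\ref{lem:track1} give a frozen configuration $A$ with $\abs A\le CR\log^2R$, a track $F$, and an operator $h$ on $\ell^2(F)$. The truncation changes neither the graph nor the operator at the sites of $\supp\tilde\Psi$ and their neighbors.

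By \eqref{vel} we have $\langle\tilde\Psi,i[h,Z]\tilde\Psi\rangle\ge JR/2$, and hence $JR/8\le\|\tilde\Psi\|^2\le CR$. Also $(h-E)\tilde\Psi$ is the commutator of $h$ with the cutoff, applied to $\psi$. So $\|(h-E)\tilde\Psi\|\le CR^{-1/2}$, by \eqref{mass} or its analog in Theorem~\ref{thm:weak}. Thus $\Psi=\tilde\Psi/\|\tilde\Psi\|$ satisfies \eqref{quasi} with nonrandom $C_1$ and $v_0$.

Given a large $t$, take $R=\lceil t/\eps\rceil$ and let $a$ be as in Lemma~\ref{lem:packet}. Let $\Xi$ be the normalization of $\one_{Z\le a}\Psi$. By \eqref{cross} there is a finite set $S'\subset\{x\in F:Z(x)>a+v_0t/8\}$ with
\[
\norm{\one_{S'}\e^{-ith}\Xi}\ge2c,\qquad c=v_0\eps/96 .
\]
Let $S$ be the union of the sets $A\triangle A^x$ over $x\in\supp\Xi$. Then $S\subset[-Ct,Ct]^d\cap\{x_1\le a+C\}$, and so $\dist(S,S')\ge v_0t/16$ for large $t$.

All the configurations $A^x$ with $x\in\supp\Xi$ agree with $A$ outside $S$. Hence there is a unitary $X$ supported in $S$ with $X\phi_A=\sum_x\Xi(x)\phi_{A^x}$. Let $Y$ be the projection onto the configurations that differ from $A$ somewhere in $S'$. Since $A$ is frozen and $x\in A\triangle A^x$,
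\begin{equation}\label{two}
Y\e^{-itH_\infty}\phi_A=0,\qquad\norm{Y\e^{-itH_\infty}X\phi_A}\ge2c .
\end{equation}
For every $\Delta$ we have
\[
\norm{[\tau^\Delta_t(Y),X]\phi_A}\ge\norm{Y\e^{-itH_\Delta}X\phi_A}-\norm{Y\e^{-itH_\Delta}\phi_A},
\]
so \eqref{two} proves the theorem for $\Delta=\infty$.

For finite $\Delta$, note that $\cW$ commutes with $H_\infty$ and is constant on the track. Thus \eqref{two} remains true with $\Delta\cW+H_\infty$ in place of $H_\infty$. The vectors involved have at most $Ct\log^2t$ particles. If $\Delta\ge t^4$, the error in Lemma~\ref{lem:avg} is at most $Ct^{-1}\log^4t$, which is below $c/2$ for large $t$.
\end{proof}

\section{Green's function bounds in thin droplets}\label{sec:green}

In this section and the next, $U$ is an arbitrary potential on $\Z^2$ with values in $[0,\lambda]$, and $E\in[-1,\frac1{64}]$. We put
\[
\Lambda=5+\lambda,\qquad\theta=\tfrac{254}{255},\qquad G_F=(h_F-E)^{-1}.
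\]
The \emph{weight} of a nearest neighbor path is the product of the factors $(4+U_x-E)^{-1}\ge\Lambda^{-1}$ over its sites, counted with multiplicity. A set of cells is \emph{thin} if it contains no $2\times2$ square of cells.

\begin{lemma}\label{lem:thin}
Let $F\subset F(\Gamma)$ with $\Gamma$ thin. Then $h_F\ge\frac1{32}$, and $G_F(x,y)$ is the total weight of the paths in $F$ from $x$ to $y$. The paths with at least $n$ steps contribute at most $64\theta^n$. If every path from $x$ to $y$ visits $p$, then
\begin{equation}\label{cut}
G_F(x,y)=G_F(x,p)G_F(p,y)/G_F(p,p).
\end{equation}
\end{lemma}

\begin{proof}
Extend $f\in\ell^2(F)$ by zero. Then $\scal{f,(4-\Adj_F)f}$ is the sum of $\abs{\nabla f}^2$ over the edges of $\Z^2$. Each of the disjoint squares $3z+\{0,1,2\}^2$ meets the four cells $z+\{0,1\}^2$, so it contains a zero of $f$. Its other eight sites lie within four steps of that zero. Hence $\norm f^2\le32\scal{f,(4-\Adj_F)f}$.

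It follows that $h_F\ge\frac1{32}$ and $\norm{\Adj_F}\le4-\frac1{32}\le\theta(4-E)$. The Neumann series in $\Adj_F$ is the path expansion, and its terms of order at least $n$ sum to at most $\theta^n/((4-E)(1-\theta))\le64\theta^n$. To obtain \eqref{cut}, split the paths from $x$ to $y$, and those from $x$ to $p$, at their first visit to $p$.
\end{proof}

We will also use the Harnack inequality: the values of a positive solution of $h_F\varphi=E\varphi$ at adjacent sites differ by a factor of at most $\Lambda$. This is immediate from the equation.

For $\eta\in\{0,1\}^\N$ the \emph{comb} with \emph{teeth} $\eta$ is the thin set
\[
\Gamma_\eta=\{(0,k):k\ge1\}\cup\{(1,2k):k\ge1,\ \eta_k=1\},
\]
or a translate of it. By \eqref{FGamma}, $F(\Gamma_\eta)$ is the vertical half-line starting at the \emph{root} $r=(0,3)$, with five extra sites attached near height $6k$ whenever $\eta_k=1$. Put
\[
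g(\eta)=G_{F(\Gamma_\eta)}(r,r).
\]
By Lemma~\ref{lem:thin} this is increasing in $E$ and in each $\eta_k$, and it is jointly continuous in $(\eta,U,E)$ for the product topology.

For a finite word $u$ in the letters $0$ and $1$, let $I_u=[g(u000\cdots),g(u111\cdots)]$. The intervals $I_{u0}$ and $I_{u1}$ are contained in $I_u$. The first has the same left endpoint as $I_u$, and the second has the same right endpoint.

\begin{lemma}\label{lem:comb}
Let $\kappa=\Lambda^{-21}/64$. For every word $u$ of length $n$,
\begin{equation}
0<\abs{I_u}\le64\theta^{n}\qquad\text{and}\qquad\min(\abs{I_{u0}},\abs{I_{u1}})\ge\kappa\abs{I_u}.
\end{equation}
\end{lemma}

\begin{proof}
The length $\abs{I_u}$ is the weight of the closed paths at $r$, in the comb with teeth $u111\cdots$, that visit one of the extra sites of a tooth $k>n$. They have more than $n$ steps, which gives the upper bound.

Each of these paths passes through $p_n=(0,6n+3)$. Splitting it at its first and last visits to $p_n$, we get $\abs{I_u}=\pi_u^2m_u$. Here $\pi_u$ is the weight of the paths from $r$ that end on first reaching $p_n$, with the factor for $p_n$ omitted, and $m_u$ is the weight of the closed paths at $p_n$ that visit an extra site of a tooth $k>n$. There is such a closed path with eight steps, so $\Lambda^{-9}\le m_u\le64$. Continuing a path by six steps upward shows that $\pi_{u0},\pi_{u1}\ge\Lambda^{-6}\pi_u$. The lemma follows.
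\end{proof}

\section{Tuning a resonator}\label{sec:tuning}

Fix $\nu=1+\lceil8/\kappa\rceil$. Fix also $B\ge3\nu$ so large that $4-\Adj$ has an eigenvalue below $\frac1{64}$ on a square of side $3B-2$.

A \emph{resonator} is a translate of the following set of cells. Its \emph{body} is the square $\{0,\dots,B-1\}\times\{-B+1,\dots,0\}$. On top of the body stand $\nu$ combs $\Gamma_{\eta^i}+(3i-3,0)$, $1\le i\le\nu$. Below it hangs the \emph{stem}, a column of cells $(0,-B),(0,-B-1),\dots$.

By \eqref{FGamma}, the associated graph has three kinds of pieces. There are the graphs of the combs, with roots $r_i$. There is a vertical line of sites in the stem, ending at the center $b$ of its top cell. What remains is a finite connected set $S$, the \emph{head}, which does not depend on the teeth and contains a square of side $3B-2$. The head is joined to the other pieces by exactly one edge each, which we denote by $\{y_0,b\}$ and $\{y_i,r_i\}$.

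For $s=(s_0,\dots,s_\nu)\in\R^{\nu+1}$ let $\Phi(s)$ be the lowest eigenvalue of
\begin{equation}\label{head}
h_S-E-\sum_{i=0}^\nu s_i\one_{\{y_i\}} .
\end{equation}
By the Perron--Frobenius theorem it is simple and has a positive normalized eigenvector $\varphi$. It is smooth in $(s,U,E)$, and $\partial_{s_i}\Phi=-\varphi(y_i)^2<0$.

We write $g_i$ and $I^i_u$ for the function $g$ and the intervals $I_u$ of the $i$-th comb. Let $s^*(E)$ be the Green's function at the endpoint of a half-line with $U=0$.

\begin{lemma}[Exact tuning]\label{lem:tune}
There are $E\in[-1,\frac1{64}]$, $\eps_0>0$ and $n_0\in\N$, depending only on $\lambda$, with the following property. Suppose that $U\le\eps_0$ on the body and on the $n_0$ rows of cells directly above and below it. Then for every $s_0$ with $\abs{s_0-s^*(E)}\le\eps_0$ there are teeth $\eta^1,\dots,\eta^\nu$ such that
\begin{equation}\label{tuned}
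\Phi\big(s_0,g_1(\eta^1),\dots,g_\nu(\eta^\nu)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix positive numbers $a_1,\dots,a_\nu$, to be chosen in a moment. Given words $u_1,\dots,u_\nu$, put $\ell_i=a_i\abs{I^i_{u_i}}$ and $Q=\{s_0\}\times\prod_iI^i_{u_i}$. Let $s^-$ and $s^+$ be the corners of $Q$ formed by the left and by the right endpoints. Call the words \emph{admissible} if
\begin{equation}\label{adm}
\tfrac12a_i\le-\partial_{s_i}\Phi\le2a_i\ \text{ on $Q$ for }1\le i\le\nu,\qquad\min_i\ell_i\ge\tfrac\kappa2\max_i\ell_i,\qquad\Phi(s^-)\ge0\ge\Phi(s^+).
\end{equation}

\emph{Step 1: admissible words exist.} Take first $U=0$, $s_0=s^*(E)$, and no teeth. The left side of \eqref{tuned} is then a continuous, strictly decreasing function of $E$. It is negative at $E=\frac1{64}$ by the choice of $B$. It is positive at $E=-1$, because \eqref{head} is then the Schur complement of $h_F+1\ge1$, where $F$ is the graph of the resonator with an infinite stem. So it vanishes at some $E_0\in(-1,\frac1{64})$. Let $a_i=\varphi(y_i)^2$ at this point.

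For small $\ell>0$ let $u_i$ be the shortest word of zeros with $a_i\abs{I^i_{u_i}}\le\ell$ at the energy $E_0$. Lemma~\ref{lem:comb} gives $\kappa\ell\le\ell_i\le\ell$. If $\ell$ is small enough, the first two conditions in \eqref{adm} hold with strict inequalities, and $\Phi(s^-)=0>\Phi(s^+)$.

Now fix $E$ slightly below $E_0$, with $s_0=s^*(E)$. Then all the inequalities in \eqref{adm} are strict. By continuity they persist for $s_0$ near $s^*(E)$ and for $U$ in a neighborhood of $0$ in the product topology. This determines $\eps_0$ and $n_0$.

\emph{Step 2: admissible words can be extended.} Let the words be admissible, and let $i$ maximize $\ell_i$. We claim that replacing $u_i$ by one of $u_i0$, $u_i1$ gives admissible words. The first condition in \eqref{adm} passes to smaller boxes, and the second persists by Lemma~\ref{lem:comb}.

The choice $u_i0$ keeps $s^-$ and replaces $s^+$ by a point $p\in Q$. The choice $u_i1$ keeps $s^+$ and replaces $s^-$ by a point $q\in Q$. If both choices fail, then $\Phi(p)>0>\Phi(q)$. But $p_j-q_j=\abs{I^j_{u_j}}$ for $j\ne i$, and $\abs{p_i-q_i}\le\abs{I^i_{u_i}}$. Hence
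\[
\Phi(p)-\Phi(q)\le2\ell_i-\tfrac12\sum_{j\ne i}\ell_j\le\big(2-\tfrac14(\nu-1)\kappa\big)\ell_i\le0,
\]
a contradiction.

\emph{Step 3.} Repeat Step 2 indefinitely. Some word becomes infinitely long, so its $\ell_i$ tends to zero. By the second condition in \eqref{adm} all the $\ell_j$ tend to zero, and therefore all the words become infinitely long. Their limits $\eta^1,\dots,\eta^\nu$ satisfy \eqref{tuned}, by the third condition and continuity.
\end{proof}

\section{A conducting droplet}\label{sec:droplet}

In this section we prove Theorem~\ref{thm:droplet}, with the energy $E$ of Lemma~\ref{lem:tune}. The droplet consists of the row of cells $\Z\times\{0\}$ and a sequence of resonators whose stems end on this row.

\subsection{Placing the resonators}

Let $n\ge n_0$ be a large integer and $\eps_1\le\eps_0$ a small positive number. Both are fixed in \eqref{sj} below and depend only on $\lambda$. Tile $\Z\times\Z_{\ge1}$ by \emph{blocks} of $(B+1)\times(B+2n)$ cells. Call a block \emph{good} if $U\le\eps_1$ at all its sites in the plane. The blocks are good independently, with a probability $q>0$.

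Group the columns of blocks into vertical strips of $m$ columns each, indexed by $j\in\Z$. In strip $j$ select the lowest good block, and the leftmost one if there are several. Place the body of a resonator in the middle $B$ rows of the first $B$ columns of this block, and run its stem down to the row $\Z\times\{0\}$. Distinct resonators are separated by an empty column of cells. This defines $\Gamma$, except for the choice of the teeth.

Let $b_j$ be the top site of the $j$-th stem, and let $L_j\ge n$ be its height. The $L_j$ are independent and identically distributed. The probability that the lowest $k$ rows of blocks of a strip contain no good block is $(1-q)^{mk}$. We fix $m$ so large that
\begin{equation}\label{moment}
\E\big(\Lambda^{2L_j}\big)<\infty .
\end{equation}

\subsection{Positive solutions on the line with its stems}

Let $\cG$ be the graph associated with the row and the stems alone, and write $G=G_\cG$. Lemma~\ref{lem:thin} applies to $\cG$.

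The \emph{$j$-th junction} is the set of sites of $\cG$ lying in the $j$-th stem or in the cell of the row below it. The remaining sites of $\cG$ lie on the axis and will be called \emph{cut sites}. Each cut site has two neighbors and separates $\cG$ into a left and a right part. Between consecutive junctions there are at least three, and at most $C$, cut sites.

Fix a cut site $o$ and define
\[
\phi_+(x)=\frac{G(p,x)}{G(p,o)},\qquad\phi_-(x)=G(o,o)\frac{G(x,p')}{G(o,p')},
\]
where $p$ and $p'$ are cut sites to the left and to the right, respectively, of both $x$ and $o$. By \eqref{cut} the choice of $p$ and $p'$ does not matter, so $\phi_\pm$ are positive solutions of $h_\cG\phi=E\phi$.

If a cut site $p$ lies weakly between $x$ on the left and $y$ on the right, \eqref{cut} gives $G(x,y)=\phi_-(x)\phi_+(y)G(p,p)/(\phi_-(p)\phi_+(p))$. Taking for $x$ and $y$ two cut sites, we see that the last factor does not depend on $p$, and it equals $1$ at $p=o$. Write $\phi_\pm=\rho\,\e^{\mp\beta}$ with $\rho>0$ and $\beta$ real. Then, for such $x$ and $y$,
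\begin{equation}\label{factor}
G(x,y)=\phi_-(x)\phi_+(y)=\rho(x)\rho(y)\,\e^{\beta(x)-\beta(y)} .
\end{equation}

At a cut site $\rho^2(p)=G(p,p)\in[\Lambda^{-1},64]$. Let $p^+=p+e_1$. The equation $(h_\cG-E)G(\cdot,p)=\delta_p$, evaluated at $p$ and combined with the equation for $\phi_-$, gives $\phi_-(p^+)\phi_+(p)-\phi_-(p)\phi_+(p^+)=1$. That is,
\begin{equation}\label{wronsk}
2\rho(p)\rho(p^+)\sinh\big(\beta(p^+)-\beta(p)\big)=1 .
\end{equation}
So $\beta$ increases by at least a universal constant from one cut site to an adjacent one on its right.

Let $p$ and $p'$ be the cut sites adjacent to a junction, on its left and right. Inside the junction, $\phi_+$ and $\phi_-$ are the same positive linear combination of their values at $p$ and $p'$. Hence $\beta$ takes values there between $\beta(p)$ and $\beta(p')$, and $\beta(p)<\beta(p')$ by \eqref{wronsk}. Together with the Harnack inequality this shows that $\beta_j=\beta(b_j)$ satisfies
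\begin{equation}\label{delta}
\delta_-\le\delta_j:=\beta_{j+1}-\beta_j\le\delta_+,
\end{equation}
where $\delta_->0$ is universal and $\delta_+$ is nonrandom.

For $x$ in the junction, \eqref{factor} gives $\rho(x)^2=G(p,x)G(x,p')/G(p,p')$. By Lemma~\ref{lem:thin},
\begin{equation}\label{rho}
C_2^{-1}\Lambda^{-x_2}\le\rho(x)\le C_2\,\theta^{x_2},
\end{equation}
where $C_2$ depends only on $\lambda$.

\subsection{The solution}

Define $J$ by $2J\sinh\delta_+=1$, and define $\vartheta_j\in(0,\frac\pi2]$ by $\sin\vartheta_j=2J\sinh\delta_j$. Put $f_0=1$ and $f_{j+1}=\e^{i\vartheta_j}f_j$ for $j\in\Z$. Let $f$ be the continuous function on $\R$ that satisfies $f(\beta_j)=f_j$ and solves $f''=f$ between consecutive $\beta_j$. Then $\abs f\le1$, and on $(\beta_j,\beta_{j+1})$ we have $\Ima(\bar ff')=\sin\vartheta_j/\sinh\delta_j=2J$. Moreover,
\[
f'(\beta_j-)-f'(\beta_j+)=f_j\Big(\frac{\cosh\delta_{j-1}-\e^{-i\vartheta_{j-1}}}{\sinh\delta_{j-1}}+\frac{\cosh\delta_j-\e^{i\vartheta_j}}{\sinh\delta_j}\Big)=:2\gamma_jf_j .
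\]
The imaginary parts of the two fractions cancel. So $\gamma_j$ is real, and $\tanh(\delta_-/2)\le\gamma_j\le\coth\delta_-$. Since $f''=f$ has no nonzero bounded solution on $\R$, we conclude that
\begin{equation}\label{fsum}
f(\beta)=\sum_k\gamma_kf_k\,\e^{-\abs{\beta-\beta_k}} .
\end{equation}

Now set $q_k=\gamma_kf_k/\rho(b_k)$, and define $\psi$ on $\cG$ by
\begin{equation}\label{psi}
\psi=\sum_kq_kG(\cdot,b_k),\qquad\text{so that}\qquad(h_\cG-E)\psi=\sum_kq_k\delta_{b_k}.
\end{equation}
If $x$ is not in the $k$-th junction, then $q_kG(x,b_k)=\rho(x)\gamma_kf_k\e^{-\abs{\beta(x)-\beta_k}}$ by \eqref{factor}. Thus the series converges, and \eqref{fsum} gives
\begin{equation}\label{psivals}
\psi(p)=\rho(p)f(\beta(p))\ \text{ at cut sites},\qquad\psi(b_j)=\rho(b_j)(1-\gamma_j)f_j+q_jG(b_j,b_j).
\end{equation}
The point of the construction is that the ratio
\[
s_0^{(j)}=\psi(b_j)/q_j=G(b_j,b_j)+\rho(b_j)^2\big(\gamma_j^{-1}-1\big)
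\]
is real.

The top $n$ sites of the stem lie in a good block. By the path expansion and the resolvent identity, $G(b_j,b_j)$ therefore differs from $s^*(E)$ by at most $C(\theta^n+\eps_1)$. By \eqref{rho} the second term is at most $C\theta^{2n}$. Both constants depend only on $\lambda$. We can thus fix $n$ and $\eps_1$, depending only on $\lambda$, so that
\begin{equation}\label{sj}
\big|s_0^{(j)}-s^*(E)\big|\le\eps_0\qquad\text{for all }j .
\end{equation}

We choose the teeth of the $j$-th resonator by Lemma~\ref{lem:tune}, with $s_0=s_0^{(j)}$. This completes the definition of $\Gamma$. Let $\varphi$ be the corresponding positive null vector of \eqref{head}, and extend $\psi$ to the resonator by
\begin{equation}\label{ext}
\psi=q_j\varphi/\varphi(y_0)\ \text{ on the head},\qquad\psi=\psi(y_i)\,G_{\text{comb }i}(\cdot,r_i)\ \text{ on the $i$-th comb}.
\end{equation}

We check that $h_{F(\Gamma)}\psi=E\psi$. On $\cG$ this follows from \eqref{psi}, because the additional neighbor $y_0$ of $b_j$ has $\psi(y_0)=q_j$. On the combs it follows from \eqref{ext}. On the head it is the equation for $\varphi$, because $\psi(b_j)=s_0^{(j)}\psi(y_0)$ and $\psi(r_i)=g_i(\eta^i)\psi(y_i)$.

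\subsection{Current and mass}

Let $\cR_j$ be the union of the $j$-th junction with the head and the combs above it. Put $Z(x)=x_1$ at cut sites, and on $\cR_j$ let $Z$ equal the horizontal position of the stem. This is a coordinate on $F(\Gamma)$. It changes only along the axis, and $\abs{Z(x)-x_1}\le C$.

For adjacent cut sites $p$ and $p^+$, \eqref{psivals} and \eqref{wronsk} give
\[
\Ima\big(\overline{\psi(p)}\psi(p^+)\big)=\rho(p)\rho(p^+)\cdot2J\sinh\big(\beta(p^+)-\beta(p)\big)=J .
\]
By the equation at a cut site, the same quantity takes equal values on its two edges. So $\psi$ carries the current $J$.

It remains to prove \eqref{mass}. At cut sites $\abs\psi\le8$. By \eqref{rho} we have $\abs{q_j}\le C\Lambda^{L_j}$, and in the $j$-th junction $\abs{\psi(x)}\le\abs{q_j}G(x,b_j)+C\theta^{x_2}$. The Harnack inequality holds for $\varphi$, since all $s_i$ are nonnegative once $\eps_0$ is small. Hence $\abs\psi\le C\abs{q_j}$ on the head, and $\abs{\psi(x)}\le C\abs{q_j}\theta^{x_2-L_j}$ on the combs. Altogether,
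\[
\sum_{x\in\cR_j}\abs{\psi(x)}^2\le C\Lambda^{2L_j}.
\]
The first bound in \eqref{mass} now follows from \eqref{moment} and the law of large numbers. The latter also shows that, for large $R$, all the resonators meeting $\{0\le Z\le R\}$ have $L_j\le C\log R$. The second sum in \eqref{mass} is then at most $CR^C\theta^{2\log^2R}$, which is below $R^{-2}$ for large $R$. This proves Theorem~\ref{thm:droplet}.\qed

\section{The chain at weak disorder}\label{sec:weak}

We now prove Theorem~\ref{thm:weak}. In this section the constants $C$ and $c$, and those implied by $O(\cdot)$, do not depend on $\lambda$ or on the integers $p$ and $n$ introduced below.

Subtracting a constant from all $\omega_x$ changes $v_w$ by a constant, as one sees from \eqref{vw}. We may therefore assume that $\E\,\omega_x=0$ and $\abs{\omega_x}\le1$. We take $E=-2\cos(\pi/6)$ and put $\zeta=\e^{i\pi/6}$.

Enumerate $F_w$ by the consecutive integers $j=x-k(x)$, and write $\psi_j$ and $v_j$ for the solution and the potential. Define $\alpha_j^\pm$ by requiring $\psi_l=\alpha_j^+\zeta^l+\alpha_j^-\zeta^{-l}$ for $l=j-1$ and $l=j$. Since $2\sin(\pi/6)=1$, the equation $h_w\psi=E\psi$ becomes
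\begin{equation}\label{recur}
\alpha^\pm_{j+1}=\alpha_j^\pm\mp iv_j\zeta^{\mp j}\big(\alpha_j^+\zeta^j+\alpha_j^-\zeta^{-j}\big).
\end{equation}
We start from $\alpha_0^+=1$ and $\alpha_0^-=0$. The current is then $\frac12(|\alpha_j^+|^2-|\alpha_j^-|^2)=\frac12$ for all $j$.

Put $M=|\alpha^+|^2+|\alpha^-|^2$ and $z=\overline{\alpha^+}\alpha^-/M$. We have $\abs{\psi_j}^2\le2M_j$ and $\abs z=\sqrt{M^2-1}/2M$. So $\abs z\le\frac12$ always, and $\abs z\ge\frac14$ when $M\ge2$.

Consider a stretch of at most $n$ consecutive indices on which $\abs{v_j}\le3\lambda$, and suppose that $n^2\lambda\le1$. Expanding \eqref{recur} to first order shows that, across the stretch, $\log M$ changes by
\begin{equation}\label{drift}
4\Ima\Big(z\sum_jv_j\zeta^{-2j}\Big)+O(n^2\lambda^2),
\end{equation}
where $z$ is evaluated at the beginning of the stretch.

\emph{The rule for the walls.} Divide $\Z_{\ge0}$ into blocks of $n$ sites. The first $2p$ sites of a block are its \emph{zone}, and the others are its \emph{bulk}. Call the zone \emph{good} if each of its two halves contains three consecutive sites $w-2,w-1,w$ with $\omega_{w-2}+\omega_{w-1}\ge0$, and also three such sites with $\omega_{w-2}+\omega_{w-1}\le0$. Each sign has positive probability, since $\E\,\omega_x=0$. We fix $p$ so that a zone is good with probability at least $\frac9{10}$.

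We treat the blocks from left to right. We put no wall in a bad zone. In a good zone we put $r\in\{0,1,2\}$ walls, at most one in each half. We choose their positions so that each increment $c_k-c_{k-1}$ in \eqref{vw} is zero or has the sign opposite to $c_{k-1}$; any sign will do if $c_{k-1}=0$. Then $\abs{c_k}\le2\lambda$ for all $k$, so $\abs{v_j}\le3\lambda$. These choices do not affect the earlier blocks.

Suppose there are $k_0$ walls before a given block and $r$ in its zone. On the bulk, $j=x-k_0-r$ and
\[
(-1)^{k_0+r}\zeta^{-2j}=\varrho^{\,k_0+r}\zeta^{-2x},\qquad\varrho=-\zeta^2=\e^{4\pi i/3}.
\]
The constant $c_{k_0+r}$ contributes only $O(\lambda)$ to the sum in \eqref{drift}, because $\zeta^{-2}\ne1$. Hence, over the whole block,
\[
\sum_jv_j\zeta^{-2j}=\lambda\varrho^{\,k_0+r}\xi+O(p\lambda),\qquad\xi=\sum_{x\in\text{bulk}}\omega_x\zeta^{-2x}.
\]
As $r$ runs over $0,1,2$, the factor $\varrho^{\,k_0+r}$ runs over the three cube roots of unity. In a good zone we choose $r$ so that $\Ima(z\varrho^{\,k_0+r}\xi)\le-\frac12\abs z\abs\xi$. This completes the definition of $w$.

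\emph{The size of the solution.} Let $\xi_m$ be the sum $\xi$ for the $m$-th block, and let $Y_m$ be the value of $\log M$ at the beginning of this block. Put
\[
\Theta_m=\abs{\xi_m}\big(2\cdot\one_{\text{zone $m$ bad}}-\tfrac12\cdot\one_{\text{zone $m$ good}}\big)+C_3p .
\]
If the constant $C_3$ is large enough, \eqref{drift} gives $Y_{m+1}\le Y_m+\lambda\Theta_m$ whenever $Y_m\ge\log2$. Otherwise $Y_{m+1}\le C_4$ for a constant $C_4>0$. Since $Y_0=0$, induction gives
\begin{equation}\label{lindley}
\e^{Y_m}\le\e^{C_4}\sum_{l\ge0}\exp\big(\lambda(\Theta_{m-l}+\dots+\Theta_{m-1})\big),
\end{equation}
where $\Theta_m$ is defined for negative $m$ by the same formula.

The $\Theta_m$ are independent and identically distributed, with $\abs{\Theta_m}\le Cn$. The variable $\xi_m$ is independent of the zone. Comparing its second and fourth moments gives $\E\abs{\xi_m}\ge c\sqrt{n-2p}$. Therefore $\E\,\Theta_m\le-\frac14c\sqrt{n-2p}+C_3p$, and we fix $n$ so that this is at most $-1$.

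For all sufficiently small $\lambda$ we then have $\E\,\e^{\lambda\Theta_m}\le1-\lambda+Cn^2\lambda^2<1$. The right side of \eqref{lindley} is thus a stationary ergodic sequence with finite mean. Inside a block $M$ changes by a bounded factor. The ergodic theorem now gives $\sum_{0\le x\le R}\abs{\psi(x)}^2\le C_\lambda R$ for all large $R$, with nonrandom $C_\lambda$. This proves Theorem~\ref{thm:weak}.\qed

\section{The chain at strong disorder}\label{sec:strong}

We prove Theorem~\ref{thm:strong} by the fractional moment method \cite{AM} and a union bound over the walls. By symmetry we may assume $t\ge0$, and it suffices to treat $r=y-x\ge8$. Put $T=1+t$.

Let $G(\cdot,\cdot;z)$ be the Green's function of $h_w$. Let $g(z)$ be the Green's function between the two ends of the restriction of $h_w-c_{k(x)}$ to the sites of $F_w$ strictly between $x$ and $y$. There are $n\ge r/2-1$ such sites.

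The resolvent identity expresses $G(x,y;z)$ as the product of $g(z-c_{k(x)})$ with $G(x,x;z)$ and a diagonal resolvent entry of the restriction to the right of $x$. If $\Ima z=1/T$, each of the last two factors is at most $T$ in modulus. Representing $\e^{-ith_w}$ by an integral along this line, we obtain
\begin{equation}\label{contour}
\abs{\scal{\delta_y,\e^{-ith_w}\delta_x}}\le T^2\int_\R\abs{g(E+i/T)}\,dE .
\end{equation}
The function $g$ depends on $w$ only through the parity of $k(x)$ and the walls in $(x,y]$. This leaves at most $2^{r+1}$ possibilities. We fix one of them, independently of $\omega$.

We have $g=\prod_ug_u$, where $u$ runs over the $n$ sites from left to right and
\[
g_u=\big(v_w(u)-c_{k(x)}-z-g_{u^-}\big)^{-1}.
\]
Here $u^-$ is the preceding site, and the term $g_{u^-}$ is absent for the first site. By \eqref{vw}, the denominator is $\pm\lambda\omega_u$ plus a function of the variables $\omega_{u'}$ with $u'<u$. Integrating the variables from right to left gives
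\[
\E\abs{g(z)}^{1/2}\le\big(C_\mu\lambda^{-1/2}\big)^n,
\]
where $C_\mu$ depends only on the bound for the density of $\mu$.

For $\abs E\le4\lambda r+4$ we combine this with $\abs g\le T^{1/2}\abs g^{1/2}$. For larger $\abs E$ we have $\abs{g_u}\le2/\abs E$ for each $u$, because the potential on the segment is bounded by $2\lambda r$. Summing \eqref{contour} over the possibilities for $g$, we find for $\lambda\ge1$ that
\[
\E\Big(\sup_w\abs{\scal{\delta_y,\e^{-ith_w}\delta_x}}\Big)\le CT^{5/2}\,2^r\Big(\lambda r\big(C_\mu\lambda^{-1/2}\big)^n+\lambda^{1-n}\Big).
\]
Since $n\ge r/2-1$, the right side is at most $CT^3\e^{-r}$ when $\lambda$ is large. This proves Theorem~\ref{thm:strong}.\qed

\end{document}
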